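\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor={blue}}

\numberwithin{equation}{section}
\newtheorem*{arc}{The Auslander-Reiten Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\tac{(\mathbf{tac})}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of Lyle's theorem]{A Short Proof of Lyle's Theorem on the Auslander-Reiten Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

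\begin{abstract}
Lyle proved the Auslander-Reiten conjecture for generically free graded modules over positively graded algebras satisfying the totally acyclic condition $(\mathbf{tac})$, and hence for graded modules over reduced Gorenstein ones. We give a short proof that uses only textbook homological algebra. It rests on one observation: the tensor product of a finitely generated graded module with a minimal acyclic complex of finitely generated graded free modules cannot have exactly one nonzero homology module.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring. This note concerns the commutative form of a conjecture that Auslander and Reiten posed for Artin algebras \cite{AR75}:

\begin{arc}
A finitely generated $R$-module $M$ is projective provided that $\Ext^{i>0}_R(M,M\oplus R)=0$.
\end{arc}

The conjecture is known, for example, over normal Gorenstein rings \cite{Ar09}; see also \cite{HL04}. A counterexample for Artin algebras was recently announced \cite{Op26}, but as far as we know the commutative form is open.

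Lyle has settled a graded case that does not require normality. It involves the condition $\tac$, which asks that $\Hom_R(-,R)$ preserve the acyclicity of complexes of finitely generated projective modules. Our purpose is to give a simpler proof of his result:

\begin{theorem}[{\cite[Theorem 1.1]{Ly26}}]\label{mainintro}
Let $R$ be a positively graded algebra over a field $k$ that satisfies $\tac$. Every finitely generated, generically free, graded $R$-module $M$ with $\Ext^{i>0}_R(M,M\oplus R)=0$ is free.
\end{theorem}

Both side conditions are automatic over a reduced Gorenstein ring, which gives:

\begin{theorem}[{\cite[Theorem 1.2]{Ly26}}]\label{gorintro}
Over a reduced Gorenstein positively graded $k$-algebra, the Auslander-Reiten conjecture holds for graded modules.
\end{theorem}

The vanishing of $\Ext^1_R(M,M)$ alone would not suffice here, even for ideals in one-dimensional domains \cite{CGI26,Ph26}.

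The only earlier proof of Theorem \ref{mainintro} that we know is the one in \cite{Ly26}. It first shows, with the help of \cite[Theorem 1.4]{KLOT23}, that $M$, $\Hom_R(M,M)$ and $M^*\otimes_R M$ are totally reflexive, where $M^*=\Hom_R(M,R)$. It then computes the Hilbert series of $M^*$, $\Hom_R(M,M)$ and $M^*\otimes_R M$ as rational functions, and finds that the last two agree. This computation uses the formula for $\Tor$ in \cite[Lemma 7]{AB93} and, twice, the formula for $\Ext$ of Avramov-Buchweitz-Sally \cite[Theorem 1]{ABS97}. The latter is proved in \cite{ABS97} by dualizing over a polynomial ring and comparing two spectral sequences.

We use none of these results, and we compute none of these series. Our proof rests instead on the following statement, which needs no homological hypothesis on $R$:

\begin{theorem}\label{rigidintro}
Let $R$ be a positively graded $k$-algebra and let $N$ be a finitely generated graded $R$-module. Let $T$ be an acyclic complex of finitely generated graded free $R$-modules having, in total, finitely many basis elements of each degree. If $H_i(T\otimes_R N)=0$ for all $i\ne0$, then $H_0(T\otimes_R N)=0$ as well.
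\end{theorem}

The reason is that the Euler characteristic of $T\otimes_R k$, a series infinite in both directions, is killed by a nonzero Laurent polynomial. A single nonzero homology module would make a multiple of this series equal to a nonzero Laurent polynomial, which is impossible. To deduce Theorem \ref{mainintro}, we take for $T$ a complete resolution of $M^*$. The hypotheses make $T\otimes_R M$ exact except in one position, and exactness in that position says that $M$ is free.

The way we use $\tac$ and generic freeness is due to Lyle: the first two paragraphs of our proof of Theorem \ref{mainintro} condense the argument of \cite[Theorem 3.1]{Ly26}. For Gorenstein rings, the passage from vanishing of $\Ext$ to vanishing of $\Tor$ goes back at least to Huneke-Jorgensen \cite[Theorem 2.1]{HJ03}. Our contribution is the two-sided count that proves Theorem \ref{rigidintro}. It is a relative of the one-sided Euler characteristic computations in \cite{AB93,ABS97}. Over Artinian rings, the twists in a totally acyclic complex were related to the Hilbert function of the ring by Kustin-Striuli-Vraciu \cite[Observation 1.4]{KSV13}.

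Section \ref{sectionprelim} fixes conventions, Section \ref{sectionrigid} proves Theorem \ref{rigidintro}, and Section \ref{sectionar} proves Theorems \ref{mainintro} and \ref{gorintro}.

\section{Preliminaries}\label{sectionprelim}

From now on $R=\bigoplus_{j\ge0}R_j$ is a commutative Noetherian graded ring, $R_0=k$ is a field, and $\m=R_{>0}$. Modules are finitely generated and graded, and differentials preserve degrees. The word \emph{degree} always refers to this grading; we call the homological index the \emph{position}. A complex is \emph{acyclic} if all of its homology vanishes. Tensor products and $\Hom$ are taken over $R$, and $(-)^*=\Hom(-,R)$.

Recall that if $X$ is a complex of free modules, then $X\otimes-$ preserves quasi-isomorphisms between bounded complexes. It preserves all quasi-isomorphisms if $X$ is itself bounded. If $F$ is a free resolution of a module, then $\Hom(F,-)$ preserves all quasi-isomorphisms.

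\begin{defn}
The ring $R$ satisfies $\tac$ if $X^*$ is acyclic whenever $X$ is an acyclic complex of finitely generated projective modules. A module $M$ is \emph{generically free} if its localization at each associated prime of $R$ is free.
\end{defn}

\begin{defn}
Let $X$ be a complex such that $\bigoplus_i H_i(X)_j$ is finite-dimensional for each degree $j$. Its \emph{Euler characteristic} is
\[
\chi(X):=\sum_{j\in\Z}\Big(\sum_{i\in\Z}(-1)^i\dim_k H_i(X)_j\Big)t^j .
\]
\end{defn}

If $\bigoplus_i (X_i)_j$ is finite-dimensional for each $j$, then $H_i(X)$ may be replaced by $X_i$ in this formula. The series $\chi(X)$ can be infinite in both directions. Such series do not form a ring, but they do form a module over the domain $\Z[t,t^{-1}]$, and this is the only structure we use.

\section{Acyclic complexes of graded free modules}\label{sectionrigid}

In this section we prove Theorem \ref{rigidintro}. The Koszul complex serves to replace a module by a finite-dimensional complex, for which Euler characteristics can be found by counting bases.

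\begin{proof}[Proof of Theorem \ref{rigidintro}]
Let $K$ be the Koszul complex on a finite set of homogeneous generators of $\m$. For any module $A$, the homology of $K\otimes A$ is finitely generated and killed by $\m$, so
\[
h_A:=\chi(K\otimes A)
\]
is a Laurent polynomial. If $A\neq0$ then $h_A\ne0$, because in the lowest degree $j$ of $A$ the complex $K\otimes A$ is just $A_j$ in position $0$. The hypothesis on the bases of $T$ allows us to define $p:=\chi(T\otimes k)$. We claim that
\begin{equation}\label{count}
\chi(T\otimes K\otimes A)=h_A\,p .
\end{equation}

For $s\gg0$, the elements of degree greater than $s$ span an acyclic subcomplex of $R$-modules in $K\otimes A$. The quotient $A'$ is finite-dimensional over $k$, and $K\otimes A\to A'$ is a quasi-isomorphism of bounded complexes. Thus $\chi(A')=h_A$, and $T\otimes K\otimes A$ has the same homology as $T\otimes A'$. Now $T\otimes A'$ is finite-dimensional in each degree, and counting a basis gives $\chi(T\otimes A')=\chi(A')\,p$. This proves \eqref{count}.

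Since $T$ is acyclic, so is $T\otimes K$, and \eqref{count} with $A=R$ reads $h_R\,p=0$. Since $T\otimes N$ is quasi-isomorphic to the module $L:=H_0(T\otimes N)$, the complex $T\otimes K\otimes N$ has the same homology as $K\otimes L$, and \eqref{count} with $A=N$ reads $h_N\,p=h_L$. Therefore
\[
h_R\,h_L=h_R(h_N\,p)=h_N(h_R\,p)=0 .
\]
Here $h_R$ and $h_L$ are Laurent polynomials and $h_R\neq0$. So $h_L=0$, and hence $L=0$.
\end{proof}

\begin{remark}
The equation $h_R\,p=0$ does not force $p=0$. For example, let $R=k[x]/(x^2)$ with $\deg x=1$, and let $T_i=R(-i)$ with every differential equal to $x$. Then $h_R=1-t^2$ and $p=\sum_{i\in\Z}(-t)^i$.
\end{remark}

\section{The Auslander-Reiten conjecture under $\tac$}\label{sectionar}

We now prove Theorems \ref{mainintro} and \ref{gorintro}. The condition $\tac$ enters only through the following lemma.

\begin{lemma}\label{splice}
Assume $R$ satisfies $\tac$. Let $C=(\cdots\to C_1\to C_0\to0)$ be a complex of free modules with $H^{i>0}(C^*)=0$, and let $P$ be a free resolution of $H^0(C^*)$. Then $H_{i>0}(C)=0$, and there is an exact sequence
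\[
0\to H_0(C)\to P_0^*\to P_1^*\to\cdots .
\]
\end{lemma}

\begin{proof}
The spliced complex $\cdots\to P_1\to P_0\to C_0^*\to C_1^*\to\cdots$ is acyclic. By $\tac$, so is its dual $\cdots\to C_1\to C_0\to P_0^*\to P_1^*\to\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
Let $F$ and $G$ be the minimal graded free resolutions of $M$ and $M^*$. As $\Ext^{i>0}_R(M,R)=0$, Lemma \ref{splice} applies with $C=F$ and $P=G$, and gives a quasi-isomorphism $M\to G^*$. Hence
\[
(G\otimes F)^*\cong\Hom(F,G^*)\simeq\Hom(F,M).
\]
As $\Ext^{i>0}_R(M,M)=0$, the lemma also applies with $C=G\otimes F$. It shows that $\Tor^R_{i>0}(M^*,M)=0$ and that $M^*\otimes M$ embeds in a free module.

Consider the map
\[
\epsilon\colon M^*\otimes M\to\Hom(M,M),\qquad \epsilon(f\otimes x)(y)=f(y)x .
\]
Its kernel embeds in a free module, so $\Ass(\ker\epsilon)\subseteq\Ass(R)$. But for $\p\in\Ass(R)$ the module $M_\p$ is free, so $\epsilon_\p$ is bijective. Thus $\ker\epsilon$ has no associated primes, and $\ker\epsilon=0$.

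Now splice $G$ and $F^*$ along $M^*$ to get the acyclic complex
\[
T:\quad\cdots\to G_1\to G_0\to F_0^*\to F_1^*\to\cdots,
\]
with $F_0^*$ in position $0$. By minimality, there is an integer $c$ such that $G_i$ and $F_i$ have bases in degrees at least $c+i$. Then $F_i^*$ has a basis in degrees at most $-c-i$, so $T$ has finitely many basis elements of each degree. The complex $T\otimes M$ is
\[
\cdots\to G_1\otimes M\to G_0\otimes M\to\Hom(F_0,M)\to\Hom(F_1,M)\to\cdots,
\]
and its middle map is the composite
\[
G_0\otimes M\twoheadrightarrow M^*\otimes M\xrightarrow{\ \epsilon\ }\Hom(M,M)\hookrightarrow\Hom(F_0,M).
\]
Consequently
\[
H_i(T\otimes M)\cong
\begin{cases}
\Tor^R_{i-1}(M^*,M) & i\ge2,\\
\ker\epsilon & i=1,\\
\coker\epsilon & i=0,\\
\Ext^{-i}_R(M,M) & i\le-1.
\end{cases}
\]
These modules vanish for $i\neq0$, so Theorem \ref{rigidintro} gives $\coker\epsilon=0$. In particular, there are $f_1,\dots,f_n\in M^*$ and $x_1,\dots,x_n\in M$ with $y=\sum_l f_l(y)x_l$ for all $y\in M$. Thus $M$ is a direct summand of $R^n$, and a graded projective $R$-module is free.
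\end{proof}

\begin{proof}[Proof of Theorem \ref{gorintro}]
Since $R$ is reduced, $R_\p$ is a field for each $\p\in\Ass(R)$, so every module is generically free. Since $R$ is Gorenstein, it has injective dimension $d=\dim R<\infty$ over itself. If $X$ is an acyclic complex of projective modules, then for every $n\in\Z$ we have
\[
H^{n+d+1}(X^*)\cong\Ext^{d+1}_R\big(\coker(X_{n+1}\to X_n),R\big)=0 .
\]
So $R$ satisfies $\tac$, and Theorem \ref{mainintro} applies.
\end{proof}

\begin{remark}
Generic freeness is used only to show that $H_1(T\otimes M)=0$, and the grading is essential only in Theorem \ref{rigidintro}. The argument does not settle the corresponding question for ungraded local rings.
\end{remark}

\end{document}
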